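\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{A short computation of the Stokes matrices\\
of hypergeometric integrals}}
\author{Claude}
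\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent\textbf{\textsl{Abstract.}}
Glutsyuk and Sabot found the Stokes matrices of the system satisfied by the
exponential hypergeometric integrals of a generic real hyperplane
arrangement. We give a short proof of their formulas. On the real axis the
canonical solutions are integrals of step functions that factor over the
hyperplanes, and the coordinates of a step function in the canonical base are
iterated differences at the vertices. Each Stokes multiplier is therefore a
product with one factor per hyperplane. The computation also corrects the
list of vanishing multipliers in dimension at least three.\par}

\section{Introduction and main result}

Few linear differential equations have Stokes matrices known in closed form.
The confluent hypergeometric equation, treated by Ramis and Duval (see
\cite{GS} for references), is attached to two points on a line. Glutsyuk and
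Sabot \cite{GS} extended the computation to every generic arrangement of real
hyperplanes, and theirs is the only proof of this extension that we know. It
goes through an inclusion--exclusion identity for cones, an inversion formula
for integrals, and an induction over unions of domains. Here these three steps
are replaced by the expansion of a single product. The analytic part reduces
to an integration by parts and two applications of dominated convergence. The
only fact about irregular singularities that we quote is the sectorial
normalization theorem, which is needed to define the Stokes matrices.

Consider affine functions $f_1,\dots,f_N$ on $\R^k$, $N\ge k$, with linear
parts $l_j$ and zero sets $H_j$. The arrangement is supposed generic: every
$k$ of the $H_j$ have exactly one common point, called a \emph{vertex}, and
no further hyperplane passes through it. We identify a vertex with its set of
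$k$ indices and write $\cX$ for the set of vertices. Fix weights $\alpha_j>0$
and a linear function $f_0$ that is injective on $\cX$ and nonconstant on
every line $\bigcap_{j\in U}H_j$, $|U|=k-1$. Let $e_U$ be the vector parallel
to this line with $f_0(e_U)=1$. For $U\subset\{1,\dots,N\}$ and $Y\in\cX$ put
\[
\alpha_U=\sum_{j\in U}\alpha_j,\qquad f_U=\prod_{j\in U}f_j,\qquad
d_Y=|\det(l_j)_{j\in Y}|,\qquad
\Omega_Y=\prod_{j=1}^N|f_j|^{\alpha_j}\,\frac{d_Y\,dx}{f_Y}.
\]

The components of $\R^k\sm\bigcup_jH_j$ are called \emph{domains}, and
$\cD^+$ is the set of those where $f_0$ has a lower bound. Every vertex $X$
is the apex of two opposite open cones
\[
\cC_X^\pm=X\pm K_X,\qquad
K_X=\Big\{\sum_{j\in X}a_je_{X\sm j}\ :\ a_j>0\Big\}.
\]
Let $\Delta_X$ be the domain in $\cC_X^+$ adjacent to $X$, and let $s_j^X$ be
the sign of $f_j$ on $\Delta_X$. Thus
\begin{equation}\label{signs}
\cC_X^\pm=\{\pm s_j^Xf_j>0\ \text{ for all } j\in X\},\qquad
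s_j^X=\sgn f_j(X)\ \text{ for } j\notin X.
\end{equation}

The hypergeometric integrals are the vectors
$I_\Delta(\lambda)=\big(\int_\Delta e^{-\lambda f_0}\Omega_Y\big)_{Y\in\cX}$,
where $\Delta\in\cD^+$ and $\re\lambda>0$. They satisfy (see Remark
\ref{domains}) the system
\begin{equation}\label{ODE}
I'=-\Big(\cA+\frac{\cB}{\lambda}\Big)I,\qquad \cA=\diag(f_0(Y))_{Y\in\cX},
\end{equation}
\[
(\cB I)_Y=\sum_{j\in Y}\ \sum_{r\notin Y\sm j}
\alpha_r\sgn\big(l_j(e_{Y\sm j})\,l_r(e_{Y\sm j})\big)\,I_{(Y\sm j)\cup r}.
\]
The diagonal entries of $\cB$ are the $\alpha_Y$. Hence the formal normal
form of \eqref{ODE} at infinity has the fundamental matrix
\begin{equation}\label{W}
W=\diag(W_X)_{X\in\cX},\qquad
W_X=c_X\,e^{-\lambda f_0(X)}\lambda^{-\alpha_X},
\end{equation}
with arbitrary constants $c_X\ne0$. Fix $0<\varepsilon<\pi/2$ and put
\begin{equation}\label{sectors}
S_\pm=\{\varepsilon-\tfrac\pi2<\pm\arg\lambda<\tfrac{3\pi}2-\varepsilon\}.
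\end{equation}
The eigenvalues of $\cA$ are real and distinct, so the sectorial
normalization theorem \cite{BJL,IY} applies: \emph{on $S_\pm$ there is a
unique holomorphic invertible matrix function $G_\pm$, tending to the
identity at infinity, such that $G_\pm W$ is a fundamental matrix of
\eqref{ODE}.}

On the universal cover of $\C^*$, let $S_0$ and $S_1$ be the lifts of $S_+$
and $S_-$ with the arguments \eqref{sectors}, and let $S_2$ be $S_0$ with all
arguments decreased by $2\pi$. The \emph{normalized canonical bases} in
$S_0,S_1,S_2$ are the columns of $Z_0=G_+W$, $Z_1=G_-W$, $Z_2=G_+W$
respectively. The \emph{Stokes matrices} are the constant matrices $C_0,C_1$
such that
\begin{equation}\label{stokes}
Z_1=Z_0C_0\ \text{ on } S_0\cap S_1,\qquad
Z_2=Z_1C_1\ \text{ on } S_1\cap S_2.
\end{equation}
Changing the $c_X$ conjugates both by the same diagonal matrix. We take the
$c_X$ given in \eqref{cX} below, for which the canonical bases are exactly the
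cone integrals of \cite{GS}.

\begin{definition}\label{exc}
A pair of vertices $(X,Y)$ is \emph{positive exceptional} if
$Y\notin\overline{\cC_X^+}$, or if $\Delta_X$ and $\Delta_Y$ are on the same
side of some $H_j$ with $j\in Y\sm X$. It is \emph{negative exceptional} if
this holds after $f_0$ is replaced by $-f_0$.
\end{definition}

By \eqref{signs}, the pair fails to be positive exceptional precisely when
$Y\in\overline{\cC_X^+}$ and $X\in\overline{\cC_Y^-}$.

\begin{theorem}[{\cite[Theorem 1.6]{GS}}; see Remark \ref{corr}]\label{main}
For $X,Y\in\cX$ put
\[
A=\{j\notin X\cup Y:\ s_j^X\ne s_j^Y\},\qquad
B=\{j\in X\cap Y:\ s_j^X\ne s_j^Y\},
\]
\begin{equation}\label{m}
m(Y,X)=(-1)^{|B|+|Y\sm X|}\,e^{\pi i(\alpha_B-\alpha_A)}
\prod_{j\in Y\sm X}(2i\sin\pi\alpha_j).
\end{equation}
Then
\begin{align}
C_0(Y,X)&=\begin{cases}0&\text{if $(X,Y)$ is positive exceptional},\\
m(Y,X)&\text{otherwise},\end{cases}\label{C0}\\
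C_1(Y,X)&=\begin{cases}0&\text{if $(X,Y)$ is negative exceptional},\\
e^{\pi i(\alpha_X-\alpha_Y)}\,m(Y,X)&\text{otherwise}.\end{cases}\label{C1}
\end{align}
In particular, $C_0(X,X)=C_1(X,X)=1$.
\end{theorem}

Geometrically, $A$ lists the hyperplanes that pass strictly between $X$ and
$Y$, and $B$ lists those through both vertices that have $\cC_X^+$ and
$\cC_Y^+$ on opposite sides. Neither set changes when $f_0$ is replaced by
$-f_0$, because this reverses $s_j^X$ exactly for $j\in X$.

\begin{remark}\label{corr}
Definition \ref{exc} differs in one point from Definition 1.5 of \cite{GS}
(we refer throughout to the arXiv version). There the second alternative is
considered only for $Y$ in the open cone $\cC_X^+$, because it is asserted,
in Case 2 of the proof of the theorem, never to occur for
$Y\in\partial\cC_X^+$. The assertion is correct for $Y$ on an edge of the
cone, so the two definitions agree for $k\le2$. It can fail on faces of
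higher dimension, and the theorem as printed is then false (Example
\ref{ex2}). For all pairs on which the definitions agree, \eqref{C0} and
\eqref{C1} are the formulas of \cite{GS}. For the remaining pairs the correct
entry is $0$.
\end{remark}

\begin{example}
Take $k=1$, $f_0=x$ and $f_j=x-X_j$ with $X_1<\dots<X_N$. Then $C_0$ is lower
triangular, and for $n>p$
\[
C_0(X_n,X_p)=-2i\,e^{-\pi i(\alpha_{p+1}+\dots+\alpha_{n-1})}\sin\pi\alpha_n.
\]
For $N=2$ this is the multiplier of the confluent hypergeometric equation.
\end{example}

\begin{example}\label{ex2}
In $\R^3$ take $f_0=x+y+z$ and
\[
f_1=x,\quad f_2=y,\quad f_3=z,\quad f_4=2x+y+3z-3,\quad f_5=3x+y-z-4.
\]
These data are generic: any three of $f_0,l_1,\dots,l_5$ are independent, and
$f_0$ takes the values $-4,0,1,\frac43,\frac{16}{11},\frac32,2,3,\frac72,4$
at the ten vertices. Let $X=\{1,2,3\}=(0,0,0)$ and $Y=\{3,4,5\}=(1,1,0)$.
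Then $Y$ lies on the boundary of the positive octant $\cC_X^+$. Since
$e_{\{3,4\}}=(-1,2,0)$, we have $s_5^Y=\sgn l_5(e_{\{3,4\}})=-1=s_5^X$.
Therefore $C_0(Y,X)=0$, whereas the printed definition would give an entry of
modulus $4|\sin\pi\alpha_4\sin\pi\alpha_5|$.
\end{example}

\section{Canonical solutions. The plan of the proof of Theorem \ref{main}}

\subsection{Integrals over cones}

Fix a vertex $X$ and a nonreal number $\rho=e^{i\theta}$, $|\theta|<\pi$. For
real $p$ and $r$ one has
\begin{equation}\label{ineq}
|p+\rho r|\ge|p\sin\theta|,\qquad |p+\rho r|\ge|p+r|\cos\tfrac\theta2,
\end{equation}
the right-hand sides being $|\im e^{-i\theta}(p+\rho r)|$ and
$|\re e^{-i\theta/2}(p+\rho r)|$. Parametrize the cone $X+\rho K_X$ by
$z=X+\rho v$, $v=v(a)=\sum_{j\in X}a_je_{X\sm j}$, and put
$b_j=|l_j(e_{X\sm j})|$ for $j\in X$. Then
\begin{equation}\label{cone}
\begin{gathered}
f_0(z)=f_0(X)+\rho\sum_{j\in X}a_j,\qquad
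s_j^Xf_j(z)=\rho\, b_ja_j\quad(j\in X),\\
|f_j(X)\sin\theta|\le|f_j(z)|\le\mathrm{const}\,(1+|a|)\quad(j\notin X).
\end{gathered}
\end{equation}
For $j\notin X$ the number $s_j^Xf_j(z)=|f_j(X)|+\rho s_j^Xl_j(v)$ is
positive or nonreal. So no $s_j^Xf_j(z)$ lies in $(-\infty,0]$, and we may
use principal powers to define
\[
\Phi=e^{-\lambda f_0}\prod_{j=1}^N(s_j^Xf_j)^{\alpha_j},\qquad
\langle g\rangle=\rho^k\int_{K_X}(g\Phi)(X+\rho v)\,dv,
\]
\begin{equation}\label{IX}
I_X^\rho=(I_{X,Y}^\rho)_{Y\in\cX},\qquad
I_{X,Y}^\rho(\lambda)=d_Y\langle 1/f_Y\rangle.
\end{equation}
This is the integral of $e^{-\lambda f_0}\Omega_Y$ over $X+\rho K_X$, with
the branch continued from $\Delta_X$, as in \cite{GS}. By \eqref{cone}, in
the half-plane $\re(\rho\lambda)>0$ it converges and may be differentiated
under the integral sign. In the Appendix we check that $I_X^\rho$ solves
\eqref{ODE}. The constants in \eqref{W} are chosen to be
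\begin{equation}\label{cX}
c_X=\prod_{j\in X}s_j^X\,b_j^{\alpha_j}\,\Gamma(\alpha_j)
\prod_{j\notin X}|f_j(X)|^{\alpha_j}.
\end{equation}

\begin{proposition}\label{can}
Let $I_X^\pm$ be the column $X$ of $G_\pm W$, with $\arg\lambda$ as in
\eqref{sectors}. If $\pm\im\rho<0$, then $I_X^\rho=I_X^\pm$ on
$S_\pm\cap\{\re(\rho\lambda)>0\}$.
\end{proposition}

We prove it in 2.3. In particular, the integral depends on $\rho$ only
through the sign of $\im\rho$. By \eqref{W}, the columns of $Z_0,Z_1,Z_2$ are
$I_X^+$, $I_X^-$, $e^{2\pi i\alpha_X}I_X^+$, so \eqref{stokes} is equivalent
to
\begin{equation}\label{stokes2}
\begin{aligned}
I_X^-(\lambda)&=\sum_YC_0(Y,X)\,I_Y^+(\lambda),\\
e^{2\pi i\alpha_X}I_X^+(-\lambda)&=\sum_YC_1(Y,X)\,I_Y^-(-\lambda),
\end{aligned}
\qquad\lambda>0.
\end{equation}

\subsection{The plan: reduction to step functions}

Put $q_j=e^{\pi i\alpha_j}$. To a vertex $X$ and a sign $\pm$ we attach a
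function on the set of domains:
\begin{equation}\label{phi}
\phi_X^\pm(\Delta)=\prod_{j=1}^Nw_j(\sgn f_j|_\Delta),\qquad
w_j(s_j^X)=1,\quad
w_j(-s_j^X)=\begin{cases}0,&j\in X,\\ q_j^{\pm1},&j\notin X.\end{cases}
\end{equation}
It vanishes outside $\cC_X^+$, and hence outside $\cD^+$.

\begin{lemma}\label{limit}
For $\lambda>0$ one has
$I_X^\pm(\lambda)=\sum_{\Delta\in\cD^+}\phi_X^\pm(\Delta)\,I_\Delta(\lambda)$.
\end{lemma}

\begin{lemma}\label{comb}
The $\phi_Y^+$, $Y\in\cX$, form a base of the space $E$ of complex functions
on the set of domains that vanish outside $\cD^+$. The coefficient of
$\phi_Y^+$ in the expansion of $\phi_X^-$ is the right-hand side of
\eqref{C0}.
\end{lemma}

The two lemmas give $C_0$ at once, and $C_1$ follows by reversing $f_0$.
Lemma \ref{comb} is proved in Section 3.

Proposition \ref{can} and Lemma \ref{limit} correspond to Proposition 2.4 and
Lemma 2.6 of \cite{GS}. The scaling in 2.3, the reversal of $f_0$ and the two
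identities in the Appendix are also taken from that paper. The functionals
$L_Y$ of Section 3 have the same coefficients as its inversion formula
\cite[Lemma 3.1]{GS}. For $q_j=1$ they are the flag cochains of Varchenko and
Gelfand \cite{VG}, who also expanded step functions in cones. Products of
weights over separating hyperplanes form Varchenko's matrix \cite{V}; see
\cite{EM} for its inverse in the normal crossing case. Our simplification is
that $L_Y\phi_X^\pm$ factors over the hyperplanes, so that one computation
yields both the dual base and the Stokes multipliers.

\begin{proof}[Proof of Lemma \ref{limit}]
By Proposition \ref{can} we may let $\rho\to1$ in \eqref{IX}, with
$\pm\im\rho<0$, without changing the value. Let $x=X+v$ lie in a domain
$\Delta\subset\cC_X^+$, and put $z=X+\rho v$. If $s_j^Xf_j(x)>0$, then
$(s_j^Xf_j(z))^{\alpha_j}\to|f_j(x)|^{\alpha_j}$. Otherwise $j\notin X$ and
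$s_j^Xl_j(v)<0$. Then $\im(s_j^Xf_j(z))$ has the sign $\pm$, and the limit is
$q_j^{\pm1}|f_j(x)|^{\alpha_j}$. Hence
\[
\Phi(z)\to\phi_X^\pm(\Delta)\,e^{-\lambda f_0(x)}\prod_j|f_j(x)|^{\alpha_j}.
\]
For $|\theta|\le\pi/3$ the second inequality in \eqref{ineq} gives
$|f_j(z)|\ge|f_j(x)|/2$. Together with \eqref{cone}, this bounds
$|\Phi(z)/f_Y(z)|$, uniformly in $\theta$, by
\[
\mathrm{const}\cdot e^{-c|x|}\prod_{j\in Y}|f_j(x)|^{\min(\alpha_j-1,\,0)}
\]
for some $c>0$. This function is integrable on $\R^k$, since the $f_j$,
$j\in Y$, are affine coordinates and $\alpha_j>0$. The lemma follows by
dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{can}}

Let $\lambda=t\tau$, $t\to+\infty$, run along a ray of the sector
$\Sigma=S_\pm\cap\{\re(\rho\lambda)>0\}$, with $|\tau|=1$. By \eqref{cone},
$\rho^kd_X\,dv=f_X(z)\prod_{j\in X}s_j^X\,da_j/a_j$. The substitution $a=u/t$
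gives
\[
e^{\lambda f_0(X)}t^{\alpha_X}I_{X,Y}^\rho(\lambda)
=\frac{d_Y}{d_X}\int_{(0,\infty)^X}R\Big(X+\frac{\rho\,v(u)}t\Big)
\prod_{j\in X}s_j^X(\rho b_j)^{\alpha_j}
e^{-\rho\tau u_j}u_j^{\alpha_j-1}\,du_j,
\]
where
\[
R=\frac{f_{X\sm Y}}{f_{Y\sm X}}\prod_{j\notin X}(s_j^Xf_j)^{\alpha_j}.
\]
By \eqref{cone}, for $t\ge1$ the factor $R$ is bounded by a fixed polynomial
in $u$. It tends to $R(X)=\delta_{XY}\prod_{j\notin X}|f_j(X)|^{\alpha_j}$.
Moreover,
\[
\rho^{\alpha}\int_0^\infty e^{-\rho\tau u}u^{\alpha-1}\,du
=\Gamma(\alpha)\,\tau^{-\alpha}\qquad(\alpha>0),
\]
with $\arg\tau$ as in \eqref{sectors}, because this choice makes
$|\theta+\arg\tau|<\pi/2$. Dominated convergence and \eqref{cX} now give
\begin{equation}\label{asym}
I_{X,Y}^\rho/W_X\to\delta_{XY}\quad\text{along every ray of }\Sigma.
\end{equation}

Being a solution, $I_X^\rho$ equals $G_\pm W\gamma$ on $\Sigma$ for some
constant vector $\gamma$. Since $G_\pm$ tends to the identity, \eqref{asym}
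says that $\gamma_YW_Y/W_X\to\delta_{XY}$. Thus $\gamma_X=1$. The open sector
$\Sigma$ contains the half-axis $\pm i\R_+$, and so it contains rays with
either sign of $\re\lambda$. For $Y\ne X$ the ratio $W_Y/W_X$ grows
exponentially along one of them, which forces $\gamma_Y=0$.\qed

\section{The relation between $\phi_X^+$ and $\phi_X^-$.
Proof of Theorem \ref{main}}

\begin{proof}[Proof of Lemma \ref{comb}]
The $2^k$ domains adjacent to a vertex $Y$ are the domains $\Delta_Y^T$,
$T\subset Y$, whose signs differ from those of $\Delta_Y$ exactly at the
indices in $T$. Define a linear functional on $E$ by
\[
L_Y\phi=\sum_{T\subset Y}\phi(\Delta_Y^T)\prod_{j\in T}(-q_j).
\]
On the product \eqref{phi} the sum factors:
\begin{equation}\label{prod}
L_Y\phi_X^\pm=\prod_{j\notin Y}w_j(s_j^Y)\,
\prod_{j\in Y}\big(w_j(s_j^Y)-q_jw_j(-s_j^Y)\big).
\end{equation}
Put $\cH=\{j:s_j^X\ne s_j^Y\}$. The factor of index $j$ is read from
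\eqref{phi}:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & j\notin X\cup Y & j\in X\cap Y & j\in X\sm Y & j\in Y\sm X\\ \hline
j\notin\cH & 1 & 1 & 1 & 1-q_jq_j^{\pm1}\\
j\in\cH & q_j^{\pm1} & -q_j & 0 & q_j^{\pm1}-q_j
\end{array}
\]
By \eqref{signs}, $\cH$ is disjoint from $X\sm Y$ if and only if
$Y\in\overline{\cC_X^+}$, and likewise with $X$ and $Y$ interchanged.

Take the upper sign. The product vanishes unless $\cH$ is disjoint from both
$X\sm Y$ and $Y\sm X$. In that case $f_0(X)\le f_0(Y)\le f_0(X)$, so $X=Y$
and every factor is $1$. Thus
\begin{equation}\label{dual}
L_Y\phi_X^+=\delta_{XY}.
\end{equation}
The closure of a domain $\Delta\in\cD^+$ is a convex polyhedron containing no
line, so $f_0$ attains its minimum there at a vertex $X$. As $f_0$ increases
along the edges of $\Delta$ issuing from $X$, we have $\Delta=\Delta_X$.
Therefore $\dim E\le|\cX|$. By \eqref{dual}, the $\phi_Y^+$ form a base of
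$E$ and the $L_Y$ form the dual base.

The coefficient we want is therefore \eqref{prod} with the lower sign. It
vanishes if $\cH$ meets $X\sm Y$ or fails to contain $Y\sm X$, that is, if
$(X,Y)$ is positive exceptional. Otherwise it equals
\[
\prod_{j\in A}q_j^{-1}\prod_{j\in B}(-q_j)\prod_{j\in Y\sm X}(q_j^{-1}-q_j)
=m(Y,X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply the linear map $\phi\mapsto\sum_\Delta\phi(\Delta)I_\Delta(\lambda)$,
$\lambda>0$, to the expansion of $\phi_X^-$ in Lemma \ref{comb}. By Lemma
\ref{limit} we obtain the first relation in \eqref{stokes2}, with the
coefficients \eqref{C0}.

Mark with a tilde the objects attached to $-f_0$. Then $\wt K_X=-K_X$, so
$I_X^\rho(-\lambda)$ and $\wt I_X^{-\rho}(\lambda)$ are integrals over the
same cone. After the substitution $v\mapsto-v$, they differ only in the
constant factor: $\rho^k\rho^{\alpha_X}$ in the first, and
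$(-\rho)^k(-\rho)^{\alpha_X}$ in the second. For $\pm\im\rho<0$ one has
$\arg\rho=\arg(-\rho)\mp\pi$, whence
\[
I_X^\pm(-\lambda)=(-1)^ke^{\mp\pi i\alpha_X}\,\wt I_X^\mp(\lambda),
\qquad\lambda>0.
\]
It follows that
\begin{align*}
e^{2\pi i\alpha_X}I_X^+(-\lambda)
&=(-1)^ke^{\pi i\alpha_X}\sum_Y\wt C_0(Y,X)\,\wt I_Y^+(\lambda)\\
&=\sum_Ye^{\pi i(\alpha_X-\alpha_Y)}\,\wt C_0(Y,X)\,I_Y^-(-\lambda).
\end{align*}
By \eqref{stokes2}, $C_1(Y,X)=e^{\pi i(\alpha_X-\alpha_Y)}\wt C_0(Y,X)$.
Since $A$ and $B$ are the same for $f_0$ and $-f_0$, formula \eqref{C0} for
$-f_0$ gives \eqref{C1}.
\end{proof}

\begin{remark}\label{domains}
By Lemmas \ref{limit} and \ref{comb}, the $I_\Delta$, $\Delta\in\cD^+$, and
the $I_X^+$, $X\in\cX$, are related by an invertible constant matrix. So the
$I_\Delta$ form a base of solutions of \eqref{ODE}. Thus the nonvanishing of
their Wronskian, known from the determinant formula of \cite{MTV}, is a
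by-product of the proof.
\end{remark}

\section{Appendix: the cone integrals solve \eqref{ODE}}

Fix $X$ and $\rho$, let $\re(\rho\lambda)>0$, and write $I_Y$ for
$I_{X,Y}^\rho$. Let $|U|=k-1$. The coordinates of $e_U$ in the base
$(e_{X\sm j})_{j\in X}$ are $l_j(e_U)/l_j(e_{X\sm j})$, and they vanish for
$j\in U$. Hence, on the cone, the derivative along $e_U$ is a combination
with constant coefficients of the $\partial/\partial a_j$, $j\in X\sm U$. For
such $j$, by \eqref{cone}, the function $\Phi/f_U$ tends to $0$ both as
$a_j\to0$ and as $a_j\to\infty$, and its $a_j$-derivative is integrable over
the cone. So the derivative of $\Phi/f_U$ along $e_U$ has zero integral:
\[
\lambda\langle1/f_U\rangle
=\sum_{r\notin U}\alpha_r\,l_r(e_U)\,\langle1/f_{U\cup r}\rangle.
\]
Let $D_U$ be the absolute value of the determinant of $f_0$ and the $l_j$,
$j\in U$. The form $l_r-l_r(e_U)f_0$ vanishes at $e_U$, so it is a
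combination of these $l_j$. Hence $d_{U\cup r}=D_U|l_r(e_U)|$, and
\begin{equation}\label{parts}
\lambda D_U\langle1/f_U\rangle
=\sum_{r\notin U}\alpha_r\sgn(l_r(e_U))\,I_{U\cup r}.
\end{equation}
Next, for any vertex $Y$ one has $f_0-f_0(Y)=\sum_{j\in Y}f_j/l_j(e_{Y\sm j})$,
since both sides are affine and they agree at $Y$ and at the points
$Y+e_{Y\sm j}$. Therefore
\[
-I_Y'-f_0(Y)I_Y=d_Y\Big\langle\frac{f_0-f_0(Y)}{f_Y}\Big\rangle
=\sum_{j\in Y}\sgn(l_j(e_{Y\sm j}))\,D_{Y\sm j}\langle1/f_{Y\sm j}\rangle.
\]
By \eqref{parts} the last sum is $(\cB I)_Y/\lambda$, which proves
\eqref{ODE}.\qed

\end{document}
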